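\documentclass{amsart}

\usepackage{amssymb}
\usepackage{enumitem}

\newcommand{\A}{\mathcal{A}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\tM}{\widetilde{\M}}
\newcommand{\dom}{\mathrm{dom}}
\newcommand{\sa}{\mathrm{sa}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\norm}[1]{\left\Vert #1\right\Vert}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title[Rational functions in random matrices: a short proof]{A short proof of convergence for noncommutative rational functions in random matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Collins, Mai, Miyagawa, Parraud and Yin proved that a self-adjoint noncommutative rational expression in random matrices has a limiting spectral distribution, provided that it can be evaluated and that the matrices converge in $\ast$-distribution to a tuple with maximal $\Delta$. They also proved that the evaluation exists almost surely for large absolutely continuous models.

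We give a short, self-contained proof of their theorem. The expression is replaced by one linear pencil. The invertibility of this pencil, at random matrices as well as at the limit, is obtained by looking at a single kernel vector, and the convergence follows from one polynomial approximation of $1/t$. Neither the free field nor free entropy is used.
\end{abstract}

\maketitle

\section{Introduction}

Since Voiculescu's discovery of asymptotic freeness \cite{Voi91}, the limiting spectral distribution of a self-adjoint polynomial in independent random matrices has been understood for many ensembles: it is the distribution of the same polynomial in free operators. Allowing inverses is more delicate. Yin \cite{Yin18} treated the case where the matrices converge strongly and all inverses are bounded in the limit. In general the limit must be sought among unbounded operators, and even its existence is in question. Existence was established by Linnell \cite{Lin93} for free Haar unitaries, and by Mai, Speicher and Yin \cite{MSY} for all $d$-tuples on which the invariant $\Delta$ of Connes and Shlyakhtenko \cite{CS05} takes its maximal value $d$.

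Speicher then asked whether rational expressions can be evaluated in the corresponding random matrices, and whether the spectral distributions converge. Collins, Mai, Miyagawa, Parraud and Yin answered both questions in \cite[Theorem 1]{CMMPY}. The aim of this paper is to give a simpler proof of their result, which we now state. Put $\Omega_N:=M_N(\C)_\sa^{d_1}\times U_N(\C)^{d_2}$, and equip it with the product $m_N$ of the Lebesgue and Haar measures. The remaining terminology is explained in Section \ref{sec:prelim}.

\begin{thm}\label{thm:main}
Let $R$ be a non-degenerate square matrix-valued noncommutative rational expression in $d=d_1+d_2$ variables, self-adjoint of type $(d_1,d_2)$. For each $N$, let $(X^N,U^N)$ be a random point of $\Omega_N$. Consider the following conditions.
\begin{enumerate}[label=\textup{(\roman*)}]
\item\label{c:limit} Almost surely, $(X^N,U^N)$ converges in $\ast$-distribution to a tuple $(x,u)$ in a tracial $W^\ast$-probability space, and $\Delta(x,u)=d$.
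\item\label{c:defined} Almost surely, $R(X^N,U^N)$ is defined for all large $N$.
\end{enumerate}
Then the following statements hold.
\begin{enumerate}[label=\textup{(\alph*)}]
\item\label{p:conv} Under \ref{c:limit} and \ref{c:defined}, the operator $R(x,u)$ is defined, and almost surely the empirical spectral measure of $R(X^N,U^N)$ converges weakly to the analytic distribution of $R(x,u)$.
\item\label{p:ac} If the law of $(X^N,U^N)$ is absolutely continuous with respect to $m_N$ for each $N$, then \ref{c:defined} holds, with a threshold for $N$ that depends only on $R$.
\item\label{p:free} Suppose that the $d$ matrices are almost surely asymptotically free, that the empirical spectral measure of each $X_j^N$ converges weakly almost surely to a compactly supported non-atomic probability measure, and that the $U_j^N$ are i.i.d.\ Haar unitaries. Then \ref{c:limit} holds. If moreover each $X_j^N$ has a Lebesgue density and $X_1^N,\dots,X_{d_1}^N,U^N$ are independent, then \ref{c:defined} holds as well.
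\end{enumerate}
\end{thm}

The independence in the last sentence is not written out in \cite{CMMPY}. It is implicit there, since \ref{c:defined} is deduced from \ref{p:ac}, which requires a joint density. Remark \ref{rem:independence} shows that the assertion is false if only the individual matrices are assumed to have densities.

The proof in \cite{CMMPY} draws on several substantial results. It uses Cohn's theory of full matrices and of the free field \cite{Coh06}, the realization of that field by unbounded operators \cite{MSY}, and the fact that a non-degenerate expression has a non-empty domain in every large dimension \cite[Remark 2.3]{KVV09}. For \ref{p:free} it uses the additivity of $\Delta$ and its comparison with free entropy dimension \cite{CS05,Voi94}. We use none of these, nor any lemma of \cite{CMMPY}. Apart from textbook material, our only input is the variance of the trace of a power of a Haar unitary.

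We first encode $R$, together with its exact domain, in a single linear pencil $A$ (Lemma \ref{lem:linear}). The formulas are those of Helton, Mai and Speicher \cite{HMS18}, and the version that records the domain appears in Vol\v{c}i\v{c} \cite[Section 2.3]{Vol21}. Four short arguments remain.

\begin{itemize}[leftmargin=*]
\item \emph{The pencil is invertible at the limit} (Theorem \ref{thm:Delta}). As in \cite[Section 3]{MSY}, a kernel vector and a cokernel vector produce finite rank operators, which vanish when $\Delta$ is maximal. Our simplification is to restrict $A$ to the support of the kernel vector \emph{before} choosing the cokernel vector. This gives a contradiction at once, with no induction and no theory of full matrices. We have not seen this shortcut elsewhere.

\item \emph{The pencil is invertible at almost all large matrices} (Theorem \ref{thm:random}). Here we count the parameters of a kernel vector. Such counts are familiar for quiver representations \cite{CB96}, and the same count and block splitting occur in recent work of Vorotnikov, Glebskii, Shipova and Afanasev \cite[Sections 2.2 and 4.3]{VGSA}. A better bound on the dimension is due to Derksen and Makam \cite{DM17}. We pass to self-adjoint and unitary matrices by analyticity, as in \cite{CMMPY}.

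\item \emph{The distributions converge} (Theorem \ref{thm:conv}). We keep the idea of \cite{CMMPY} that the spectrum of the pencil near $0$ contributes only a perturbation of small rank. We treat the spectrum near infinity in the same way, so that $1/t$ can be replaced directly by a polynomial. This removes the intermediate continuous approximation and all the moment estimates of \cite[Section 4]{CMMPY}.

\item \emph{Free variables without atoms have maximal $\Delta$} (Lemma \ref{lem:free}). We follow Yin \cite{Yin26}, who derives maximality of $\Delta$ from a variant of Voiculescu's liberation dual systems \cite{Voi99}. For free variables such a system consists of orthogonal projections.
\end{itemize}

Section \ref{sec:prelim} contains the definitions and the two lemmas just mentioned. Section \ref{sec:eval} shows that $R$ can be evaluated, and Section \ref{sec:conv} proves the convergence and Theorem \ref{thm:main}.

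\section{Preliminaries}\label{sec:prelim}

\subsection{Rational expressions and linear pencils}

A \emph{matrix-valued noncommutative rational expression} $R$ in $z_1,\dots,z_d$ is built from the symbols $C\otimes 1$ and $C\otimes z_j$, where $C$ is a rectangular complex matrix, by finitely many sums, products and inverses of compatible sizes. Given a unital algebra $\A$ and $Y\in\A^d$, one computes $R(Y)$ step by step. If every matrix that has to be inverted is invertible over $\A$, we say that $R(Y)$ is \emph{defined} and write $Y\in\dom_\A(R)$.

The expression $R$ is \emph{non-degenerate} if $\dom_{M_n(\C)}(R)\neq\emptyset$ for some $n$. It is \emph{self-adjoint of type $(d_1,d_2)$} if $R(X,U)$ is self-adjoint whenever it is defined at a $d_1$-tuple $X$ of self-adjoint elements and a $d_2$-tuple $U$ of unitaries in a unital $\ast$-algebra.

A \emph{pencil of size $k$} is an expression $A=A_0\otimes1+\sum_{j=1}^d A_j\otimes z_j$ with $A_j\in M_k(\C)$. We call it \emph{nonsingular} if $A(Y)$ is invertible for some $n$ and some $Y\in M_n(\C)^d$. For a subspace $V\subseteq\C^k$, put
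\[
A[V]:=A_0V+A_1V+\dots+A_dV .
\]
Since $A(Y)$ maps $V\otimes\C^n$ into $A[V]\otimes\C^n$, a nonsingular pencil satisfies
\begin{equation}\label{eq:expand}
\dim A[V]\geq\dim V\qquad\text{for every subspace } V\subseteq\C^k .
\end{equation}

For any vector space $H$, a nonzero vector $f\in\C^k\otimes H$ can be written as
\begin{equation}\label{eq:support}
f=\sum_{l=1}^r v_l\otimes f_l ,
\end{equation}
where $v_1,\dots,v_r$ are linearly independent and so are $f_1,\dots,f_r$. We call $r$ the \emph{rank} of $f$, and $V=\operatorname{span}(v_1,\dots,v_r)$ its \emph{support}.

\subsection{Affiliated operators}\label{subsec:affiliated}

A \emph{tracial $W^\ast$-probability space} $(\M,\tau)$ is a von Neumann algebra with a faithful normal tracial state. It acts on $L^2(\M,\tau)$ by left multiplication. The closed densely defined operators affiliated with $\M$ form a $\ast$-algebra $\tM$; see \cite[Chapter 8]{Luc02} for this and the facts below. We write $\Tr$ for the usual trace and $\tr_k=\frac1k\Tr$ on $M_k(\C)$. The case $\M=\tM=M_N(\C)$, $\tau=\tr_N$ is always included.

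For a rectangular matrix $T$ over $\tM$, let $\rk T$ be the value of $\Tr\otimes\tau$ on the projection onto the closure of the range of $T$. The polar decomposition gives
\[
\rk T=\rk T^\ast,\qquad\text{and hence}\qquad \rk(STS')\leq\rk T .
\]
A matrix $T\in M_k(\tM)$ is invertible over $\tM$ if and only if it is injective, if and only if $\rk T=k$. In particular, a square matrix with a one-sided inverse is invertible.

The \emph{analytic distribution} of a self-adjoint $S\in M_p(\tM)$ is the probability measure $\mu_S(I):=(\tr_p\otimes\tau)(\1_I(S))$, and likewise for normal operators. For complex matrices it is the empirical spectral measure.

Tuples $Y^N\in M_N(\C)^d$ \emph{converge in $\ast$-distribution} to $y\in\M^d$ if $\tr_N(P(Y^N))\to\tau(P(y))$ for every noncommutative $\ast$-polynomial $P$. No bound on the norms of the $Y^N$ is assumed. The matrices $Y^N_1,\dots,Y^N_d$ are \emph{asymptotically free} if all these traces converge and the limits are the $\ast$-moments of a $\ast$-free family.

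\subsection{Linearization}

\begin{lm}\label{lem:linear}
For every matrix-valued rational expression $R$ there are a pencil $A$ and complex matrices $b,c$ with the following property. For every $(\M,\tau)$ and every $Y\in\tM^d$, we have $Y\in\dom_{\tM}(R)$ if and only if $A(Y)$ is invertible over $\tM$, and in that case $R(Y)=bA(Y)^{-1}c$. In particular, $A$ is nonsingular if $R$ is non-degenerate.
\end{lm}

\begin{proof}
We use induction on the construction of $R$. Given triples $(b',A',c')$ and $(b'',A'',c'')$ for $R'$ and $R''$, we choose $(b,A,c)$ as follows:
\begin{align*}
R=C\otimes1\text{ or }C\otimes z_j:&\quad
\begin{pmatrix}I&0\end{pmatrix},\
\begin{pmatrix}I&-R\\0&I\end{pmatrix},\
\begin{pmatrix}0\\I\end{pmatrix};\\
R=R'+R'':&\quad
\begin{pmatrix}b'&b''\end{pmatrix},\
\begin{pmatrix}A'&0\\0&A''\end{pmatrix},\
\begin{pmatrix}c'\\c''\end{pmatrix};\\
R=R'R'':&\quad
\begin{pmatrix}b'&0\end{pmatrix},\
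\begin{pmatrix}A'&-c'b''\\0&A''\end{pmatrix},\
\begin{pmatrix}0\\c''\end{pmatrix};\\
R=(R')^{-1}:&\quad
\begin{pmatrix}I&0&0\end{pmatrix},\
\begin{pmatrix}0&b'&0\\c'&A'&0\\0&0&A'\end{pmatrix},\
\begin{pmatrix}-I\\0\\0\end{pmatrix}.
\end{align*}
If a $2\times2$ block triangular matrix with square diagonal blocks is invertible over $\tM$, then these blocks have one-sided inverses, so they are invertible. The converse is clear, and inverting the triangular matrix settles the first three cases.

In the last case, $A(Y)$ is invertible if and only if both $A'(Y)$ and the Schur complement $-b'A'(Y)^{-1}c'=-R'(Y)$ are invertible. The upper left block of $A(Y)^{-1}$ is then $-R'(Y)^{-1}$.
\end{proof}

\subsection{The invariant $\Delta$}

Let $y\in\M^d$, and let $J$ be the canonical conjugation of $L^2(\M,\tau)$. Consider the $d$-tuples of finite rank operators on $L^2(\M,\tau)$ with $\sum_j[T_j,Jy_j^\ast J]=0$. By definition, $d-\Delta(y)$ is the dimension over $\M\mathbin{\overline\otimes}\M^{\mathrm{op}}$ of the Hilbert--Schmidt closure of this space. Only the zero module has dimension $0$, and the map $T\mapsto JT^\ast J$ reverses products and preserves finite rank. Hence $\Delta(y)=d$ means exactly that, for finite rank operators $T_1,\dots,T_d$ on $L^2(\M,\tau)$,
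\begin{equation}\label{eq:Delta}
\sum_{j=1}^d[T_j,y_j]=0\quad\Longrightarrow\quad T_1=\dots=T_d=0 .
\end{equation}

\begin{lm}\label{lem:free}
If $y_1,\dots,y_d\in\M$ are normal and $\ast$-free, and their distributions have no atoms, then $\Delta(y)=d$.
\end{lm}

\begin{proof}
Let $\A_j$ be the unital $\ast$-algebra generated by $y_j$, and fix $i$. Let $K\subseteq L^2(\M,\tau)$ be the closed span of the products $a_1\cdots a_n$ with $n\geq1$, $a_l\in\A_{j_l}$, $\tau(a_l)=0$, $j_l\neq j_{l+1}$ and $j_n\neq i$. By freeness, $K\perp1$. Multiplying such a product on the left by an element of $\A_j$ and centering the first letter affects the last letter only if $n=1$ and $j=j_1$. Therefore $K$ is invariant under $\A_i$, and $K\oplus\C1$ is invariant under $\A_j$ for $j\neq i$. The projections $E$ onto $K\oplus\C1$ and $P$ onto $\C1$ thus satisfy
\[
[y_i,E]=[y_i,P],\qquad [y_j,E]=0\quad(j\neq i).
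\]

Now let $T_1,\dots,T_d$ be finite rank operators with $\sum_j[T_j,y_j]=0$. Then
\[
0=\sum_j\Tr([T_j,y_j]E)=\sum_j\Tr(T_j[y_j,E])=\Tr(T_i[y_i,P])=\langle[T_i,y_i]1,1\rangle .
\]
The right multiplications $\rho(a)$, $a\in\M$, commute with all $y_j$, so we may replace each $T_j$ by $\rho(a')^\ast T_j\rho(a)$. This gives $\langle[T_i,y_i]a,a'\rangle=0$ for all $a,a'\in\M$, that is, $[T_i,y_i]=0$. The range of $T_i$ is then a finite-dimensional invariant subspace of $y_i$. But $y_i$ has no eigenvalue, since its distribution has no atom and $\tau$ is faithful. So $T_i=0$.
\end{proof}

\section{Evaluations of non-degenerate rational expressions}\label{sec:eval}

By Lemma \ref{lem:linear}, evaluating a non-degenerate expression amounts to inverting a nonsingular pencil. In both settings below, we apply \eqref{eq:expand} to the support of a kernel vector.

\subsection{Evaluation at random matrices}

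\begin{thm}\label{thm:random}
Let $R$ be a non-degenerate matrix-valued rational expression in $d_1+d_2$ variables. There is $N_0$ such that, for every $N\geq N_0$, the expression $R$ is defined at $m_N$-almost every point of $\Omega_N$.
\end{thm}

\begin{rem}\label{rem:independence}
Densities of the individual matrices do not suffice for an almost sure evaluation, even under asymptotic freeness. Let $H^N$ and $G^N$ be independent normalized GUE matrices, let $\lambda_N$ be the eigenvalue of $H^N$ of least modulus, and put
\[
X_1^N=G^N+(H^N-\lambda_N),\qquad X_2^N=G^N-(H^N-\lambda_N).
\]
Conditioning on $H^N$ shows that each $X_j^N$ has a density. By the semicircle law, $\lambda_N\to0$ almost surely, so the pair converges almost surely to two free semicircular elements. Yet $(X_1^N-X_2^N)^{-1}$ is never defined.
\end{rem}

We first prove a version of Theorem \ref{thm:random} for arbitrary complex matrices. We use the theorem on the dimension of fibres \cite[Section I.6.3]{Sha}: if all fibres of a morphism $\Gamma\to\Sigma$ of quasi-projective varieties have dimension at most $m$, then $\dim\Gamma\leq\dim\Sigma+m$.

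\begin{prop}\label{prop:generic}
If $A$ is a nonsingular pencil of size $k$ and $N\geq k^2$, then the polynomial $Y\mapsto\det A(Y)$ on $M_N(\C)^d$ is not zero.
\end{prop}

\begin{proof}
We use induction on $k$. Suppose first that $\dim A[V]=\dim V$ for some subspace $0\neq V\neq\C^k$. In bases adapted to $V$ and $A[V]$, the pencil is block triangular with two smaller square pencils $A',A''$ on the diagonal. In every dimension, $\det A(Y)$ is a nonzero constant times $\det A'(Y)\det A''(Y)$. So $A'$ and $A''$ are nonsingular, and the induction hypothesis gives the claim.

By \eqref{eq:expand}, we may now assume that $\dim A[V]>\dim V$ whenever $0\neq V\neq\C^k$, while $A[\C^k]=\C^k$. Fix $f\in\C^k\otimes\C^N$ of rank $r\geq1$ and support $V$, written as in \eqref{eq:support}. The equation $A(Y)f=0$ reads
\[
\sum_{j=1}^d\sum_{l=1}^r A_jv_l\otimes Y_jf_l=-\sum_{l=1}^rA_0v_l\otimes f_l .
\]
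Since the $f_l$ are independent, the vectors $Y_jf_l$ can be prescribed freely. The left side is therefore a linear function of $Y$ with range $W\otimes\C^N$, where $W=\sum_{j\geq1}A_jV$. If there is a solution, then $A_0V\subseteq W$, so that $W=A[V]$. Hence the set of solutions $Y$ is empty or an affine space of dimension $dN^2-N\dim A[V]$.

The lines $\C f$ with $f$ of rank $r$ form a variety of dimension $r(k+N-r)-1$. So the variety $\Gamma_r$ of pairs $(\C f,Y)$ with $f$ of rank $r$ and $A(Y)f=0$ satisfies
\[
\dim\Gamma_r\leq
\begin{cases}
dN^2-1+r(k-r)-N&\text{if }r<k,\\
dN^2-1&\text{if }r=k.
\end{cases}
\]
In both cases $\dim\Gamma_r<dN^2$. The projections of $\Gamma_1,\dots,\Gamma_k$ thus cannot cover $M_N(\C)^d$, and $A(Y)$ is invertible for any $Y$ outside them.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:random}]
Let $A$ be the pencil of Lemma \ref{lem:linear}, let $k$ be its size, and let $N\geq N_0:=k^2$. The entire function
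\[
g(Y)=\det A\big(Y_1,\dots,Y_{d_1},e^{iY_{d_1+1}},\dots,e^{iY_d}\big),\qquad Y\in M_N(\C)^d,
\]
is not zero, by Proposition \ref{prop:generic} and because the range of the matrix exponential contains an open set. The self-adjoint tuples are the real points of $M_N(\C)^d$ in suitable linear coordinates, so $g$ does not vanish at all of them. Thus $\det A$ is a nonzero real analytic function on the connected manifold $\Omega_N$. Its zero set has Lebesgue measure zero in every chart, and is therefore $m_N$-null. Outside this set $R$ is defined, by Lemma \ref{lem:linear}.
\end{proof}

\subsection{Evaluation at operators with maximal $\Delta$}

\begin{thm}\label{thm:Delta}
Let $y\in\M^d$ satisfy $\Delta(y)=d$. Then $y\in\dom_{\tM}(R)$ for every non-degenerate matrix-valued rational expression $R$.
\end{thm}

\begin{proof}
Put $H=L^2(\M,\tau)$ and $y_0=1$, and take inner products to be linear in the first variable. Let $A$ be the nonsingular pencil of Lemma \ref{lem:linear}. By Section \ref{subsec:affiliated}, it suffices to show that $A(y)$ is injective on $\C^k\otimes H$.

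Suppose that $A(y)f=0$ with $f\neq0$. Write $f$ as in \eqref{eq:support}, and let $p_V$ be the orthogonal projection of $\C^k$ onto its support $V$. The operator $B=A(y)(p_V\otimes1)\in M_k(\M)$ vanishes on $V^\perp\otimes H$ and on $f\in V\otimes H$. So the range projection of $B^\ast$ is strictly smaller than $p_V\otimes1$, and \eqref{eq:expand} gives
\[
\rk B=\rk B^\ast<\dim V\leq\dim A[V].
\]
The range of $B$ lies in $A[V]\otimes H$, but by this inequality it is not dense there. Choose a nonzero $e\in A[V]\otimes H$ orthogonal to it, and define finite rank operators on $H$ by
\[
T_j\xi:=\sum_{l=1}^r\langle A_jv_l\otimes\xi,e\rangle\,f_l,\qquad j=0,1,\dots,d.
\]
For $\xi\in H$, let $\varphi_\xi$ be the linear functional $v\mapsto\langle v\otimes\xi,e\rangle$ on $\C^k$. Then
\begin{align*}
\sum_{j=0}^dT_jy_j\xi&=\sum_{l=1}^r\langle A(y)(v_l\otimes\xi),e\rangle\,f_l=0,\\
\sum_{j=0}^dy_jT_j\xi&=(\varphi_\xi\otimes\mathrm{id})\big(A(y)f\big)=0 .
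\end{align*}
Subtracting gives $\sum_{j=1}^d[T_j,y_j]=0$. Hence $T_1=\dots=T_d=0$ by \eqref{eq:Delta}, and then $T_0=0$ by the first identity. Since the $f_l$ are independent, $e$ is orthogonal to all the vectors $A_jv_l\otimes\xi$. These span $A[V]\otimes H$, so $e=0$, a contradiction.
\end{proof}

\section{Convergence in law}\label{sec:conv}

\subsection{An estimate on Cauchy transforms}

For a self-adjoint $S\in M_p(\tM)$ and $\operatorname{Im}z>0$, let
\[
G_S(z):=(\tr_p\otimes\tau)\big((z-S)^{-1}\big)=\int_\R\frac{d\mu_S(t)}{z-t}.
\]
Probability measures on $\R$ converge weakly to a probability measure if and only if their Cauchy transforms converge pointwise to its Cauchy transform \cite[Theorem 2.4.4]{AGZ}. The next lemma combines two standard perturbation bounds.

\begin{lm}\label{lem:cauchy}
Let $S,T,E,F\in M_p(\tM)$ be self-adjoint, with $S-T=E+F$ and $E$ bounded. If $\eta=\operatorname{Im}z>0$, then
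\[
|G_S(z)-G_T(z)|\leq\frac{\norm{E}}{\eta^2}+\frac{2\rk F}{\eta}.
\]
\end{lm}

\begin{proof}
Put $T'=T+E$. The resolvent identity gives $|G_{T'}(z)-G_T(z)|\leq\norm{E}/\eta^2$. The operator
\[
D:=(z-S)^{-1}-(z-T')^{-1}=(z-S)^{-1}F(z-T')^{-1}
\]
has $\norm{D}\leq2/\eta$ and $\rk D\leq\rk F$. If $q$ is its range projection, then $D=qD$ has the same trace as $qDq$. So $|G_S(z)-G_{T'}(z)|\leq\norm{D}\rk D\leq 2\rk F/\eta$.
\end{proof}

\subsection{Proof of the main result}

The convergence is a deterministic statement, in which $\Delta$ plays no role.

\begin{thm}\label{thm:conv}
Let $Y^N\in M_N(\C)^d$ converge in $\ast$-distribution to $y\in\M^d$, and let $R$ be a square matrix-valued rational expression. Suppose that $R(y)$, and $R(Y^N)$ for all large $N$, are defined and self-adjoint. Then $\mu_{R(Y^N)}\to\mu_{R(y)}$ weakly.
\end{thm}

\begin{proof}
Put $Y^\infty=y$ and $R_N=R(Y^N)$, where $N$ is a large integer or $\infty$. Take $(b,A,c)$ from Lemma \ref{lem:linear}, with $A$ of size $k$, and set
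\[
Q_N:=\begin{pmatrix}0&A(Y^N)^\ast\\A(Y^N)&0\end{pmatrix},\qquad
w:=\begin{pmatrix}\frac12b^\ast\\c\end{pmatrix}.
\]
Then $Q_N$ is self-adjoint and invertible, and $w^\ast Q_N^{-1}w=\frac12(R_N+R_N^\ast)=R_N$. The moments of $\mu_{Q_N}$ converge to those of the compactly supported measure $\mu_{Q_\infty}$, so $\mu_{Q_N}\to\mu_{Q_\infty}$ weakly. Moreover $\mu_{Q_\infty}(\{0\})=0$, because $Q_\infty$ is injective.

Fix $\varepsilon>0$ and $z$ with $\eta=\operatorname{Im}z>0$. Choose $\delta>0$ so that the open set $I=\{t\in\R:\delta<|t|<1/\delta\}$ satisfies $\mu_{Q_\infty}(I)>1-\varepsilon$. By weak convergence, $\mu_{Q_N}(I)>1-\varepsilon$ for all large $N$ too. Choose a real polynomial $P$ with $|t^{-1}-P(t)|\leq\varepsilon$ on $I$, and put
\[
S_N:=w^\ast P(Q_N)w,\qquad D_N:=Q_N^{-1}-P(Q_N),\qquad e_N:=\1_I(Q_N).
\]
Then
\[
R_N-S_N=w^\ast D_Ne_Nw+w^\ast D_N(1-e_N)w .
\]
Both terms on the right are self-adjoint. The first has norm at most $\norm{w}^2\varepsilon$, and the second has rank at most $\rk(1-e_N)<2k\varepsilon$. By Lemma \ref{lem:cauchy}, for all large $N$ and for $N=\infty$,
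\[
|G_{R_N}(z)-G_{S_N}(z)|\leq C\varepsilon,\qquad\text{where } C:=\frac{\norm{w}^2}{\eta^2}+\frac{4k}{\eta}.
\]

The entries of $S_N$ are fixed $\ast$-polynomials in $Y^N$, and $S_\infty$ is bounded. So $\mu_{S_N}\to\mu_{S_\infty}$ in moments and hence weakly, which gives $G_{S_N}(z)\to G_{S_\infty}(z)$. Consequently
\[
\limsup_{N\to\infty}|G_{R_N}(z)-G_{R_\infty}(z)|\leq2C\varepsilon .
\]
Since $C$ does not depend on $\varepsilon$, the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
\ref{p:conv} By Theorem \ref{thm:Delta}, $R(x,u)$ is defined. The $x_j$ are self-adjoint and the $u_j$ are unitary, since these properties are determined by $\ast$-moments when $\tau$ is faithful. Hence $R(x,u)$ is self-adjoint, and so is $R(X^N,U^N)$ whenever it is defined. Now apply Theorem \ref{thm:conv} to each outcome for which \ref{c:limit} and \ref{c:defined} hold.

\ref{p:ac} This follows from Theorem \ref{thm:random}, as a countable union of null events is null.

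\ref{p:free} Let $\mu_j$ be the weak limit of $\mu_{X_j^N}$. Almost surely, every moment of $\mu_{X_j^N}$ converges and is thus bounded in $N$. By uniform integrability, the limits are the moments of $\mu_j$. For a Haar unitary $U$ of size $N$ and $m\geq1$, one has $\mathbb{E}|\Tr U^m|^2=\min(m,N)$ \cite[Theorem 2.1]{DE01}. So $\sum_N\mathbb{E}|\tr_N((U_j^N)^m)|^2<\infty$, and $\tr_N((U_j^N)^m)\to0$ almost surely.

The $\ast$-moments of a $\ast$-free family are determined by those of its members. Hence $(X^N,U^N)$ converges almost surely to the canonical generators $(x,u)$ of the tracial free product \cite{VDN92} of the algebras $L^\infty(\R,\mu_j)$ and $d_2$ copies of $L^\infty(\mathbb{T})$. Lemma \ref{lem:free} gives $\Delta(x,u)=d$, which proves \ref{c:limit}. Under the additional assumptions, the law of $(X^N,U^N)$ is a product of absolutely continuous laws, and \ref{c:defined} follows from \ref{p:ac}.
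\end{proof}

\end{document}
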